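\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pf}{pf}

\title{\textbf{A Short Proof that Fractional Linear Matroid Matching is in quasi-NC}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurjar, Oki, and Raj (2024) showed that a perfect fractional linear matroid matching can be found deterministically in polylogarithmic time on quasi-polynomially many processors. We give a short, self-contained proof with the same bounds, over every field. A vertex of the polytope is isolated by counting walks in a graph by their endpoints. It is then computed as an ordinary matroid matching of an instance with two copies of each line. The proof needs no lattices, no bound on the number of short circuits, and no non-commutative rank. It also recovers their weighted algorithm and their hitting set for rank-two skew-symmetric coefficients.
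\end{abstract}

\section{Introduction}

Many parallel algorithms for matching problems follow one plan. The solutions are encoded as the monomials of a determinant or a Pfaffian~\cite{Lov79}. One then chooses \emph{isolating} weights, under which a single solution is heaviest, and reads that solution off the leading term~\cite{MVV87,NSV94}. Random weights are isolating with high probability. Explicit families of quasi-polynomial size are known for bipartite matching~\cite{FGT16}, linear matroid intersection~\cite{GT17}, and general matching~\cite{ST17}. They place these problems in quasi-NC, that is, in deterministic polylogarithmic time with quasi-polynomially many processors.

All three are special cases of \emph{linear matroid matching}. Its input is a list of two-dimensional subspaces $\ell_i=\langle a_i,b_i\rangle$ of $\F^n$, called \emph{lines}, for $i=1,\dots,m$. A \emph{perfect matroid matching} is a subfamily of the lines whose direct sum is $\F^n$. We study the fractional version, which goes back to Vande Vate~\cite{VV92} and Chang, Llewellyn, and Vande Vate~\cite{CLV01a,CLV01b}. A \emph{perfect fractional matroid matching} is a vector $y\in\R^m$ with
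\begin{equation}\label{eq:P}
 y\ge 0,\qquad \sum_{i=1}^m y_i=\frac n2,\qquad
 \sum_{i=1}^m y_i\dim(S\cap\ell_i)\le\dim S\quad\text{for all subspaces $S$ of $\F^n$.}
\end{equation}

Oki and Soma~\cite{OS23} related this problem to non-commutative rank. Building on their work, Gurjar, Oki, and Raj~\cite{GOR24} proved that such a vector can be found in quasi-NC. More recently, Chatterjee, Ghosh, Gurjar, Raj, and Thierauf~\cite{CGGRT26} placed bipartite matching, linear matroid intersection, and non-commutative rank in NC; see also~\cite{KS26}. By~\cite{OS23}, their rank algorithm decides whether~\eqref{eq:P} is feasible. For \emph{finding} a solution in quasi-NC, the only proof we know of is that of~\cite{GOR24}.

That proof combines several substantial results. For isolation, it uses the description of the faces by Gijswijt and Pap~\cite{GP13} and a half-integral variant of the lattice theorem of Gurjar, Thierauf, and Vishnoi~\cite{GTV21}. It decomposes lattice vectors into alternating circuits and counts these by a lemma of Svensson and Tarnawski~\cite{ST17}. To compute the isolated vertex, it analyzes a four-variable substitution into a blown-up symbolic matrix. This step uses the rank theorems, the Pfaffian expansion, and a block-triangular form from~\cite{OS23}, and the last of these rests on the characterization of vertices in~\cite{CLV01b}.

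\paragraph{Contribution.}
We prove the theorem of~\cite{GOR24} without assuming any of these results. As in~\cite{GOR24}, a field operation has unit cost.

\begin{theorem}\label{thm:main}
Over every field $\F$, there is a deterministic parallel algorithm that, given $m$ lines, either outputs a perfect fractional matroid matching in $\{0,\frac12,1\}^m$ or correctly reports that~\eqref{eq:P} has no solution. It runs in time $(\log m)^{O(1)}$ on $m^{O(\log m)}$ processors.
\end{theorem}

Beyond textbook facts, we use only parallel determinant computation and Lov\'asz's Pfaffian identity. There are two simplifications.

The first is to count open walks instead of circuits or lattice vectors. Each face of the polytope has a graph, and each walk in it has a \emph{signature}, the alternating sum of its edges. Doubling the length of the walks roughly squares the number of signatures. After one more weight vector is maximized, a signature is determined by the ends and the parity of its walk, so the number drops back to at most $2n^2$. A face of positive dimension has walks with ever more signatures, so $O(\log m)$ rounds reach a vertex.

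The second is a reduction to ordinary matroid matching. We replace $\ell_i$ by two lines of the form $\{(v,\alpha v):v\in\ell_i\}$ in $\F^{2n}$, with all $2m$ scalars $\alpha$ distinct. Perfect matroid matchings of the new instance project into the polytope, and every vertex lifts to one, because a $2\times2$ Vandermonde matrix is invertible. The isolated vertex then corresponds to a single term of Lov\'asz's Pfaffian, and there is no cancellation to analyze.

Several ingredients come from earlier work. The outline, isolating a vertex and then computing determinants, is that of~\cite{GOR24}. Chains of tight subspaces, their graphs, and the structure of vertices appear in~\cite{VV92,CLV01b,GP13}; we prove directly what we need. Shrinking a face in rounds is due to~\cite{FGT16}, and signatures are the alternating indicator vectors of~\cite{ST17}. Counting by endpoints while doubling the length is modeled on the isolation of paths in digraphs~\cite{KT16,vMP19}. The doubled instance is a specialization to constants of the second-order blow-up of~\cite{OS23}, and Lemma~\ref{lem:double} takes the place of their Lemmas~4.3 and~4.4. See~\cite{Hir26,Iwa26} for recent extensions of their blow-up theorem.

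\paragraph{Organization.}
Section~\ref{sec:prelim} states the two algebraic tools and describes faces by graphs. Section~\ref{sec:isolation} isolates a vertex, and Section~\ref{sec:algorithm} computes it, which proves Theorem~\ref{thm:main}. Section~\ref{sec:blackbox} derives the hitting set.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and $a\wedge b=ab^\top-ba^\top$. The $i$th unit vector is $\one_i$. The zero polynomial has degree $-\infty$.

\subsection{Tools from Linear Algebra}

\begin{theorem}[\cite{BCP83,Ber84}]\label{thm:det}
Consider $n\times n$ matrices whose entries are polynomials over $\F$ of degree at most $d$ in a fixed number of variables. Their determinants can be computed in time $(\log nd)^{O(1)}$ on $(nd)^{O(1)}$ processors.
\end{theorem}

The determinant of a skew-symmetric matrix with zero diagonal is the square of its Pfaffian. The next identity is a case of the Cauchy--Binet formula for Pfaffians.

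\begin{theorem}[\cite{Lov79}; see also \cite{IW95}]\label{thm:pf}
For vectors $a_c,b_c\in\F^{2n}$ and variables $x_c$, indexed by a finite set $C$,
\[
 \pf\Bigl(\sum_{c\in C}x_c\,(a_c\wedge b_c)\Bigr)
 =\sum_{M\subseteq C,\ |M|=n}\det\,[\,a_c\ b_c\,]_{c\in M}\ \prod_{c\in M}x_c .
\]
\end{theorem}

Thus the nonzero terms are exactly those of the perfect matroid matchings $M$.

\subsection{Faces of the Polytope}

Let $P$ be the solution set of~\eqref{eq:P}. For a subspace $S$, define $d(S)\in\{0,1,2\}^m$ by $d_i(S)=\dim(S\cap\ell_i)$, so that its constraint reads $d(S)\cdot y\le\dim S$. There are finitely many distinct constraints, and $S=\ell_i$ gives $y_i\le1$. Hence $P$ is a polytope, and it is empty if $n>2m$. From now on we assume $n\le2m$.

\begin{remark}
The introduction of~\cite{GOR24} lists only the subspaces spanned by input vectors. Its proofs, which rely on~\cite{OS23}, concern the system~\eqref{eq:P} with all subspaces, and this is the problem its algorithm solves. The distinction matters, for example, for three lines in $\F^3$ that share a point spanned by no input vector.
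\end{remark}

Let $F$ be a nonempty face of $P$, and let $E$ be the set of $i$ such that $y_i>0$ for some $y\in F$. We regard $\R^E$ as a subspace of $\R^m$. A subspace $S$ is \emph{tight} if $d(S)\cdot y=\dim S$ for all $y\in F$. Both $0$ and $\F^n$ are tight. Choose a maximal chain
\[
 0=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=\F^n
\]
of tight subspaces, and put $D_{ji}=d_i(S_j)-d_i(S_{j-1})$ for $j\in[k]$ and $i\in E$. Each column of $D$ consists of non-negative integers with sum $2$. So $D$ is the incidence matrix of a multigraph with $k\le n$ nodes and edge set $E$, in which an entry $2$ is a loop. We call it \emph{a graph of $F$}.

\begin{lemma}\label{lem:face}
Let $G$ be a graph of $F$, with chain and incidence matrix as above.
\begin{enumerate}
\item[(a)] Sums and intersections of tight subspaces are tight.
\item[(b)] Every $y\in F$ satisfies $(Dy)_j=\dim S_j-\dim S_{j-1}$ for all $j$. Moreover, $\ker D$ is the span of $\{y-y':y,y'\in F\}$.
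\item[(c)] Every nonempty face $F'\subseteq F$ has a graph $G'$ such that the edge sequence of any walk in $G'$ is also the edge sequence of a walk in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $(S\cap\ell_i)+(T\cap\ell_i)\subseteq(S+T)\cap\ell_i$, we have $d(S)+d(T)\le d(S\cap T)+d(S+T)$. If $S$ and $T$ are tight and $y\in F$, then
\[
 \dim S+\dim T\le\bigl(d(S\cap T)+d(S+T)\bigr)\cdot y\le\dim(S\cap T)+\dim(S+T).
\]
The two ends are equal. Hence $S\cap T$ and $S+T$ are tight, and
\begin{equation}\label{eq:modular}
 d(S)-d(S\cap T)=d(S+T)-d(T)\quad\text{on the coordinates in $E$.}
\end{equation}

(b) The first statement holds because $S_j$ and $S_{j-1}$ are tight. It shows that all differences $y-y'$ lie in $\ker D$. For the converse, let $S$ be tight. By~\eqref{eq:modular} for the pair $S\cap S_j$ and $S_{j-1}$,
\[
 d(S\cap S_j)-d(S\cap S_{j-1})=d\bigl((S\cap S_j)+S_{j-1}\bigr)-d(S_{j-1})\quad\text{on $E$.}
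\]
The subspace $(S\cap S_j)+S_{j-1}$ is tight and lies between $S_{j-1}$ and $S_j$, so it equals one of them. The right side is therefore zero or the $j$th row of $D$. Summing over $j$ shows that $d(S)$, restricted to $E$, is a sum of rows of $D$. So every $v\in\ker D$ satisfies $d(S)\cdot v=0$ for all tight $S$, as well as $v_i=0$ for $i\notin E$. The affine hull of $F$ is defined by the constraints that hold with equality throughout $F$, so $v$ is parallel to it.

(c) The subspaces $S_j$ are tight for $F'$. Refine their chain to a maximal one for $F'$, and let $G'$ be the resulting graph. Its edges belong to $E$. On these edges, the $j$th row of $D$ is the sum of the new rows for the steps between $S_{j-1}$ and $S_j$. Merging the corresponding nodes of $G'$, for each $j$, thus gives a subgraph of $G$, and merging nodes takes walks to walks.
\end{proof}

\section{Isolating Weights from Counting Walks}\label{sec:isolation}

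Let $K=8m^2$ and $R=\lceil\log_2K\rceil$, and let $q$ be the least prime greater than $2mK^4$. For $g\in[q]$, define $h_g\in\{0,\dots,q-1\}^m$ by
\[
 h_g(i)=g^i\bmod q .
\]
We show that maximizing $R$ suitable vectors $h_g$, one after another, leaves a single point.

\begin{theorem}\label{thm:isolation}
For every nonempty face $F_0$ of $P$, there are $g_1,\dots,g_R\in[q]$ with the following property. If $F_r$ is the face of $F_{r-1}$ on which $h_{g_r}\cdot y$ is maximum, for $r=1,\dots,R$, then $F_R$ is a vertex of $P$.
\end{theorem}

\begin{proof}
Walks may repeat nodes and edges, and may have length zero. The \emph{signature} of a walk with edges $e_1,\dots,e_L$ is
\[
 \sigma=\one_{e_1}-\one_{e_2}+\dots+(-1)^{L-1}\one_{e_L}\in\Z^m .
\]
If the walk goes from node $j$ to node $j'$ in a graph with incidence matrix $D$, then $D\sigma$ telescopes:
\begin{equation}\label{eq:telescope}
 D\sigma=\one_j-(-1)^L\one_{j'} .
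\end{equation}
We choose the numbers $g_r$, and graphs $G_r$ of the faces $F_r$, so that for $r=0,\dots,R$,
\begin{equation}\label{eq:invariant}
 \text{the walks of length at most $2^r$ in $G_r$ have at most $K$ distinct signatures.}
\end{equation}
For $r=0$, any graph of $F_0$ will do, since there are at most $m+1$ such signatures.

Suppose that~\eqref{eq:invariant} holds for $r-1$. Let $\Sigma$ be the set of signatures of walks of length at most $2^r$ in $G_{r-1}$. Cutting such a walk in the middle writes its signature as the sum or difference of two signatures of walks of length at most $2^{r-1}$. Hence $|\Sigma|\le2K^2$.

For distinct $\sigma,\tau\in\Sigma$, the coefficients of $\sum_i(\sigma_i-\tau_i)X^i$ have absolute value at most $2^{R+1}<4K<q$. This polynomial is therefore nonzero modulo $q$, and has at most $m$ roots modulo $q$. There are fewer than $2K^4$ pairs $\{\sigma,\tau\}$, so some $g_r\in[q]$ is a root for none of them. For this $g_r$, the map $\sigma\mapsto h_{g_r}\cdot\sigma$ is injective on $\Sigma$.

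This choice defines $F_r$. Obtain $G_r$ from $G_{r-1}$ by Lemma~\ref{lem:face}(c). Consider two walks of length at most $2^r$ in $G_r$ with the same first node, the same last node, and lengths of the same parity. Their signatures $\sigma,\tau$ lie in $\Sigma$. By~\eqref{eq:telescope} and Lemma~\ref{lem:face}(b), the vector $\sigma-\tau$ is parallel to $F_r$. Since $h_{g_r}\cdot y$ is constant on $F_r$, we get $h_{g_r}\cdot\sigma=h_{g_r}\cdot\tau$, and so $\sigma=\tau$. Thus there are at most $2n^2\le K$ signatures, which proves~\eqref{eq:invariant}.

Finally, suppose that $F_R$ has more than one point. By Lemma~\ref{lem:face}(b), the incidence matrix $D$ of $G_R$ has a kernel vector $v\ne0$. As $D$ is non-negative, a node meets an edge with $v_e>0$ if and only if it meets an edge with $v_e<0$. We can therefore start on a positive edge and walk forever, using positive and negative edges in turn. Each step strictly increases $v\cdot\sigma$, where $\sigma$ is the signature of the walk so far. The initial segments of lengths $0,\dots,2^R$ thus have $2^R+1>K$ distinct signatures, contradicting~\eqref{eq:invariant}.
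\end{proof}

\section{Finding a Fractional Matroid Matching via Doubling}\label{sec:algorithm}

Let $C=[m]\times\{0,1\}$, and call $(i,0)$ and $(i,1)$ the \emph{copies} of $i$. Fix distinct scalars $\alpha_c\in\F$ for $c\in C$. (Fields with fewer than $2m$ elements are treated in Remark~\ref{rem:small}.) The \emph{doubled instance} has one line in $\F^{2n}$ for each copy $c$ of each $i$, namely
\[
 \hat\ell_c=\{(v,\alpha_cv):v\in\ell_i\},\qquad\text{with basis}\quad
 \hat a_c=(a_i,\alpha_ca_i),\quad \hat b_c=(b_i,\alpha_cb_i).
\]
We call $M\subseteq C$ \emph{perfect} if it is a perfect matroid matching of this instance. For any $M\subseteq C$, let $y^M_i\in\{0,\frac12,1\}$ be half the number of copies of $i$ in $M$.

\begin{lemma}\label{lem:double}
\leavevmode
\begin{enumerate}
\item[(a)] If $M$ is perfect, then $y^M\in P$.
\item[(b)] If $y$ is a vertex of $P$, then $y\in\{0,\frac12,1\}^m$, and every $M$ with $y^M=y$ is perfect.
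\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $|M|=n$, the entries of $y^M$ sum to $n/2$. For a subspace $S$, the spaces $\hat\ell_c\cap(S\times S)$ with $c\in M$ form a direct sum inside $S\times S$. A copy of $i$ contributes dimension $d_i(S)$, so $2\,d(S)\cdot y^M\le2\dim S$.

(b) Take a graph of the face $\{y\}$, with chain $(S_j)$ and incidence matrix $D$. Its edges are the $i$ with $y_i>0$. By Lemma~\ref{lem:face}(b), the columns of $D$ are independent, and each $(Dy)_j=\dim S_j-\dim S_{j-1}$ is a positive integer. We first show that $(Dy)_j=1$ for all $j$ and that $y$ is half-integral.

Suppose that node $j$ meets an edge $i$ with $y_i=1$, and pick $v\in(\ell_i\cap S_j)\setminus S_{j-1}$. Then $\langle v\rangle$ is tight, because $1=y_i\le d(\langle v\rangle)\cdot y\le1$. So $S_{j-1}+\langle v\rangle$ is tight, and it equals $S_j$ by maximality of the chain. Hence $(Dy)_j=1$, and no other edge meets $j$.

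Let $U$ be the set of the remaining nodes, and $H$ the set of edges with $y_i<1$. The edges in $H$ have both ends in $U$, and no other edges meet $U$. Independence of the columns gives $|H|\le|U|$. For $j\in U$, the positive integer $(Dy)_j$ is a sum of $\deg(j)$ numbers less than $1$, where a loop counts twice. Thus $\deg(j)\ge2$. These degrees add up to $2|H|\le2|U|$, so they all equal $2$, and this forces $(Dy)_j=1$. Replacing $y_i$ by $\frac12$ for all $i\in H$ now leaves $Dy$ unchanged. By independence, $y_i=\frac12$ for all $i\in H$.

Now let $y^M=y$. Then $|M|=n$, so it remains to show that the sum of the lines of $M$ is direct. Suppose that
\[
 \sum_{c\in M}v_c=0\quad\text{and}\quad\sum_{c\in M}\alpha_cv_c=0,
\]
where $v_c\in\ell_i$ for each copy $c$ of $i$, and not all $v_c$ are zero. Let $j\ge1$ be least such that $S_j$ contains all the $v_c$. If $c$ is a copy of $i$ and $v_c\notin S_{j-1}$, then $D_{ji}\ge1$. The number of such $c$ is therefore at most $\sum_iD_{ji}\cdot2y_i=2$. It is not zero by the choice of $j$, and it is not one by the first equation. So there are exactly two, say $c$ and $c'$, and
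\[
 v_c+v_{c'}\equiv0,\qquad\alpha_cv_c+\alpha_{c'}v_{c'}\equiv0\pmod{S_{j-1}} .
\]
As $\alpha_c\ne\alpha_{c'}$, this gives $v_c\in S_{j-1}$, a contradiction.
\end{proof}

Next we combine the $R$ rounds of Theorem~\ref{thm:isolation} into one weight assignment on $C$, with a last digit that breaks the tie between the two copies of a line. Let $N=2mq$. The family $\mathcal W$ contains, for each $(g_1,\dots,g_R)\in[q]^R$, the assignment
\[
 w(i,\beta)=\sum_{r=1}^R N^{R+1-r}\,h_{g_r}(i)+\beta,\qquad(i,\beta)\in C.
\]
It depends only on $m$.

\begin{lemma}\label{lem:unique}
If $P\ne\emptyset$, then for some $w\in\mathcal W$ there is exactly one perfect set of maximum weight.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:isolation} with $F_0=P$. Let $y^*$ be the resulting vertex, and $w$ the assignment given by $g_1,\dots,g_R$. If $|M|=n$, then the base-$N$ digits of $\sum_{c\in M}w(c)$, from the most significant down, are
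\[
 2h_{g_1}\cdot y^M,\quad\dots,\quad2h_{g_R}\cdot y^M,\quad|\{i:(i,1)\in M\}|,
\]
since each of these is an integer between $0$ and $n(q-1)<N$. Let $M^*$ consist of both copies of each $i$ with $y^*_i=1$, and the copy $(i,1)$ of each $i$ with $y^*_i=\frac12$. It is perfect by Lemma~\ref{lem:double}(b). Any other perfect $M$ has $y^M\in P$ by Lemma~\ref{lem:double}(a). If $y^M\ne y^*$, then its first $R$ digits are lexicographically smaller than those of $M^*$. If $y^M=y^*$, then these digits agree and its last digit is smaller.
\end{proof}

Algorithm~\ref{alg:main} recovers this set in the manner of~\cite{MVV87,NSV94}. For $w\in\mathcal W$ and $X\subseteq C$, it uses the polynomial
\[
 \Delta_w(X)=\det\Bigl(\sum_{c\in X}t^{w(c)}\,(\hat a_c\wedge\hat b_c)\Bigr)\in\F[t].
\]

\begin{algorithm}[ht]
\caption{Computing a perfect fractional matroid matching}\label{alg:main}
\textbf{Input:} Lines $\langle a_i,b_i\rangle$ in $\F^n$ for $i\in[m]$.\\
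\textbf{Output:} A half-integral point of $P$, or the report that $P$ is empty.
\begin{algorithmic}[1]
\ForAll{$w\in\mathcal W$ in parallel}
 \State $M_w\gets\{c\in C:\deg\Delta_w(C\setminus\{c\})<\deg\Delta_w(C)\}$
 \State Accept $w$ if $|M_w|=n$ and $\Delta_w(M_w)\ne0$.
\EndFor
\State Output $y^{M_w}$ for the first accepted $w$. If there is none, report that $P$ is empty.
\end{algorithmic}
\end{algorithm}

\paragraph{Proof of Correctness.}
By Theorem~\ref{thm:pf}, $\Delta_w(X)$ is the square of a sum with one nonzero term for each perfect $M\subseteq X$. The degree of that term is the weight of $M$. Hence, if $w$ is accepted, then $M_w$ is perfect, and $y^{M_w}\in P$ by Lemma~\ref{lem:double}(a).

Conversely, let $P\ne\emptyset$. Take $w$ from Lemma~\ref{lem:unique}, and let $M^*$ be the unique heaviest perfect set. Then $\deg\Delta_w(X)$ equals twice the weight of $M^*$ if $M^*\subseteq X$, and is smaller otherwise. So $M_w=M^*$, and $w$ is accepted.

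\paragraph{Time Complexity.}
We have $R=O(\log m)$, and $q=O(m^9)$ by Bertrand's postulate. The prime $q$ is found by parallel trial division, and each $h_g(i)$ by repeated squaring. The family $\mathcal W$ has at most $q^R=m^{O(\log m)}$ members, with weights below $N^{R+1}=m^{O(\log m)}$. For each member we compute $2m+2$ determinants of order $2n\le4m$, in two parallel stages. By Theorem~\ref{thm:det}, this takes time $(\log m)^{O(1)}$ on $m^{O(\log m)}$ processors. Together with the next remark, this proves Theorem~\ref{thm:main}.

\begin{remark}[Small fields]\label{rem:small}
If $|\F|<2m$, let the $\alpha_c$ be $1,z,\dots,z^{2m-1}$ for a new variable $z$, and form the doubled instance over $\F(z)$. The polytope and its chains are still defined over $\F$. Extending scalars preserves the dimensions of subspaces and of their intersections, so the proof of Lemma~\ref{lem:double} applies to the $\F(z)$-spans of $\ell_i$, $S$, and $S_j$. The determinants now lie in $\F[t,z]$, and Theorem~\ref{thm:det} gives the same bounds.
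\end{remark}

\begin{remark}[Weights]
As in~\cite{GOR24}, one can also maximize $\gamma\cdot y$ over $P$ in quasi-NC, for a non-negative integer vector $\gamma$ with quasi-polynomially bounded entries. Add $N^{R+1}\gamma_i$ to each $w(i,\beta)$, and output the accepted point with the largest value of $\gamma\cdot y$. In the proof of Lemma~\ref{lem:unique}, take $F_0$ to be the face on which $\gamma\cdot y$ is maximum.
\end{remark}

\section{Black-box Algorithm for Rank-two Skew-symmetric Coefficients}\label{sec:blackbox}

Since $\mathcal W$ does not depend on the lines, the black-box result of~\cite{GOR24} follows as well. Its statement involves non-commutative rank, so here, and only here, we use a theorem of Oki and Soma~\cite[Theorem~3.1]{OS23}: the matrix $\sum_ix_i(a_i\wedge b_i)$ has non-commutative rank $n$ if and only if $P\ne\emptyset$. We write $\otimes$ for the Kronecker product.

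\begin{corollary}[\cite{GOR24}]
Given $m$ and a sufficiently large field $\F$, one can construct in time $m^{O(\log m)}$ a set $\mathcal H$ of $m$-tuples of $2\times2$ matrices with the following property. Whenever $A_1,\dots,A_m$ are rank-two skew-symmetric matrices and $\sum_ix_iA_i$ has full non-commutative rank, some $(T_1,\dots,T_m)\in\mathcal H$ satisfies $\det(\sum_iT_i\otimes A_i)\ne0$.
\end{corollary}

\begin{proof}
Write $A_i=a_i\wedge b_i$. For $w\in\mathcal W$, put
\[
 T_i(t)=\sum_{c\in\{(i,0),(i,1)\}}t^{w(c)}\begin{pmatrix}1&\alpha_c\\ \alpha_c&\alpha_c^2\end{pmatrix}.
\]
Then $\det(\sum_iT_i(t)\otimes A_i)=\Delta_w(C)$. This polynomial has degree less than $4mN^{R+1}$, and it is nonzero for the $w$ of Lemma~\ref{lem:unique}. To form $\mathcal H$, let $w$ range over $\mathcal W$ and $t$ over $4mN^{R+1}$ fixed elements of $\F$.
\end{proof}

\section{Conclusion}

The quasi-NC bound for fractional linear matroid matching follows from one structural fact: the directions of a face form the kernel of the incidence matrix of a graph. Counting walks in this graph isolates a vertex, and counting degrees in it lifts the vertex to an ordinary matroid matching. The processor bound is quasi-polynomial only because $O(\log m)$ rounds are enumerated and combined into one weight. It is natural to ask whether the methods of~\cite{CGGRT26} can carry out these rounds one at a time and so place the search problem in NC.

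\end{document}
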